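# Exact Stiff-Chain Asymptotics for the Adsorption of a Self-Avoiding Copolymer in Three Dimensions

Claude

*Autonomous unpublished manuscript*

A semiflexible copolymer grafted to an impenetrable plane is modelled by a self-avoiding walk on the cubic lattice, with weight $k$ for each bend and no directedness restriction. We prove that, as $k\to0$, the critical mean attraction per monomer is $(\alpha+o(1))k$. The constant $\alpha$ is the difference of two continuum growth constants and satisfies $2.02<\alpha<2.59$. It is the same for homopolymers, for all periodic sequences, and for independent random sequences with monomer energies of order $k$. We also find the limiting free energy and show that the adsorbed fraction jumps from zero to one in this limit. This proves the inverse-persistence-length law and the first-order stiff limit seen in simulations by Hsu and Binder. Finally, in contrast with the directed model, stiffness can hinder the adsorption of an alternating copolymer.

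## 1. Introduction

Many biological and synthetic polymers are both stiff and chemically heterogeneous. Their adsorption from a good solvent depends on the bending energy, the monomer sequence and the excluded volume. Solvable models usually simplify the last of these.

Mishra [1], extending the homopolymer calculation of [2], solved two directed models of an alternating copolymer with bend weight $k$ and surface weights $\omega_1,\omega_2$. In both, the transition occurs at

$$\omega_1\omega_2=(\mu_{\rm bulk}/\mu_{\rm surface})^2, \tag{1}$$

where the $\mu$'s are the growth constants of the directed walk in space and in the plane. In these models a chain that leaves the surface cannot return, so there are no loops. Loops can be treated exactly for stiff lattice chains if the excluded volume is dropped [3].

Less is known for the unrestricted self-avoiding walk. For flexible homopolymers, Hammersley, Torrie and Whittington [4] proved that the critical attraction is positive and at most $\log(\mu_{\rm bulk}/\mu_{\rm surface})$; see also [5]. Flexible periodic and random copolymers were studied in [6–8].

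Hsu and Binder [9] simulated the semiflexible homopolymer down to $k=0.005$. They found a critical attraction inversely proportional to the persistence length, hence proportional to $k$, and signs of a first-order transition in the stiff limit. Kampmann and Kierfeld [10] give a heuristic entropy argument for this scaling. We know of no earlier proof of either observation, and no exact identification of the amplitude.

In this paper we keep the loops and the full self-avoidance. For a large class of sequences we prove that the critical mean attraction is

$$\epsilon_c=(\lambda_3-\lambda_2)k+o(k),$$

where $\lambda_d$ is defined in (4). Thus (1), with the growth constants of the unrestricted walk, is correct up to $o(k)$.

The main task is to prove desorption below this value. To do so we remove the long adsorbed parts of a walk and reconnect their ends underneath the surface by mutually avoiding three-dimensional paths. The loops are left in place, so no estimate of their total weight is needed.

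Section 2 defines the model and gives the proofs, ending with the main result, Theorem 6. Section 3 discusses its consequences and limits.

## 2. Model and method

A *walk* is a nearest-neighbour self-avoiding walk on $\mathbb Z^d$, $d=2,3$. Its maximal straight parts are its *segments*. A walk $\gamma$ with $|\gamma|$ steps and $b(\gamma)$ bends has weight

$$w_x(\gamma)=x^{|\gamma|}k^{b(\gamma)},\qquad 0<k\le1 .$$

Let $\chi_d(x)=\sum_n c_nx^n$ be the total weight of walks from the origin. Since $k\le1$, the sequence $c_n$ is submultiplicative. Hence $\kappa_d=\lim n^{-1}\log c_n$ exists and $c_n\ge e^{\kappa_dn}$. Comparison with directed and with non-reversing walks gives

$$k\le\log(1+2k)\le\kappa_3\le\log(1+4k)\le4k .$$

The third coordinate is called the height, and the surface is the plane of height zero. As in [1], monomers are steps. The $i$th step receives the factor $\omega_i=e^{\epsilon+\xi_i}$ if it lies in the surface. Here $\epsilon$ is the mean attraction in units of $k_BT$, and $\xi$ describes the sequence. Put

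$$\Delta(\xi)=\sup_{m\le n}\Big|\sum_{i=m}^n\xi_i\Big| .$$

This is zero for a homopolymer and finite for every periodic sequence of mean zero.

The partition function is

$$Z_n(\epsilon)=\sum_\gamma k^{b(\gamma)}\prod_{i:\ \text{step } i\text{ in the surface}}\omega_i, \tag{2}$$

summed over all $n$-step walks from the origin with non-negative heights. Define

$$F(\epsilon)=\limsup_{n\to\infty}\frac1n\log Z_n,\qquad \epsilon_c=\sup\{\epsilon:F(\epsilon)\le\kappa_3\},\qquad \phi_n=\frac1n\frac{\partial\log Z_n}{\partial\epsilon}. \tag{3}$$

The last quantity is the mean adsorbed fraction.

To define the amplitude, consider a random polygonal path in $\mathbb R^d$. Its segments are parallel to the axes and have independent exponential lengths of mean one. Each new direction is uniform among the $2d-2$ directions perpendicular to the previous one. Let $P_j^{(d)}$ be the probability that the first $j$ segments form a simple path. These probabilities are submultiplicative, and we set

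$$\lambda_d=(2d-2)\lim_{j\to\infty}\big(P^{(d)}_j\big)^{1/j}=(2d-2)\inf_j\big(P^{(d)}_j\big)^{1/j},\qquad \alpha=\lambda_3-\lambda_2 . \tag{4}$$

### 2.1. The free chain in the stiff limit

We first apply the Hammersley–Welsh decomposition [11], keeping track of the powers of $k$. Related arguments for flexible walks appear in [12, 13]. Let $X(\gamma)$ be the first coordinate of the end point of $\gamma$.

**Lemma 1.** *For each $\theta>0$ there is a constant $C(\theta)$, independent of $k$, with the following property. If $e^{-5k}\le x<1$ and $\sum_\gamma w_x(\gamma)e^{\theta kX(\gamma)}<\infty$, then $\chi_d(x)\le C(\theta)/k$.*

*Proof.* Call a walk from the origin *positive* if its first coordinate is positive after time zero. It is a *bridge* of span $h$ if, in addition, this coordinate ends at its maximum $h$. A step perpendicular to $e_1$ is *transverse*.

Give a bridge an extra factor $k$ if its last step is transverse. Let $B_h$ be the resulting total weight of bridges of span $h$, with $B_0=1$. Let $B_h'$ be the part coming from bridges whose last step is transverse.

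These weights multiply under concatenation, so $B_h^j\le B_{jh}$. The hypothesis therefore forces $B_h\le e^{-\theta kh}$. Appending a step $e_1$ shows that $B_h\ge xB_{h-1}+B_h'$. Hence

$$\sum_{h\ge1}B_h\le\frac1{\theta k},\qquad \sum_{h\ge1}B_h'\le(1-x)\sum_{h\ge1}B_h\le\frac5\theta .$$

Cut a positive walk at its last maximum, then at the last minimum of the remainder, and so on. Up to reflection, the parts are bridges of strictly decreasing spans. Every part except the last ends with a transverse step followed by a bend. The total weight $G$ of positive walks thus satisfies

$$G\le1+\prod_{h\ge1}(1+B_h')\sum_{h\ge1}\Big(B_h+\frac{B_h'}k\Big)\le1+\frac{6e^{5/\theta}}{\theta k}.$$

Next consider walks whose first coordinate stays non-negative. Prepending a step $e_1$ shows that those starting with $e_1$ have total weight at most $G/x$. Let $G'$ be the weight of those starting with a transverse step. Prepending any positive number of steps $e_1$ gives $kG'x/(1-x)\le G$, so $G'\le5G/x$.

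Finally, cut an arbitrary walk at its last minimum and reverse the first part. If the cut is at an interior site, the preceding step is transverse and there is a bend at the cut. Therefore

$$\chi_d(x)\le G+(G/x+G')+kG'G\le C(\theta)/k.\qquad\square$$

The same decomposition shows that $\chi_3(x)$ is finite whenever $x<1$ and $\sum_hB_h<\infty$. Bridge weights are also supermultiplicative in the length, so their exponential growth rate exists and equals $\kappa_3$. Restricting (2) to vertical bridges, or to walks lying in the surface, gives

$$\liminf_{n\to\infty}\frac1n\log Z_n(\epsilon)\ge\max\{\kappa_3,\kappa_2+\epsilon\} \tag{5}$$

whenever $n^{-1}\sum_{i\le n}\xi_i\to0$.

**Lemma 2.** *As $k\to0$, $\kappa_d/k\to\lambda_d$. For each $s>\lambda_d$, the quantity $k\chi_d(e^{-sk})$ stays bounded.*

*Proof.* Put $x=e^{-sk}$ with $s>0$. Sorting walks by their number of segments gives

$$k\chi_d(x)=k+\frac{2d}{2d-2}\sum_{j\ge1}\Big(\frac{(2d-2)kx}{1-x}\Big)^jP_{j,k}. \tag{6}$$

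Here $P_{j,k}$ is defined like $P_j^{(d)}$, with each exponential length $l$ replaced by the geometric length $\lceil l/(sk)\rceil$. It too is submultiplicative in $j$.

For given directions, simplicity of the path is decided by the signs of finitely many linear forms in the lengths. Each form is either identically zero or almost surely non-zero for exponential lengths. Thus $P_{j,k}\to P_j^{(d)}$. Also $kx/(1-x)\to1/s$.

If $s>\lambda_d$, choose $j$ with $((2d-2)/s)^jP_j^{(d)}<1$. Submultiplicativity bounds (6) uniformly for small $k$. In particular, $\limsup\kappa_d/k\le\lambda_d$.

Suppose that $\kappa_d/k\to s_0<\lambda_d$ along a sequence, and take $s\in(s_0,\lambda_d)$. Lemma 1 with $\theta=(s-s_0)/2$ shows that (6) is bounded along this sequence. But (4) and Fatou's lemma show that it tends to infinity, a contradiction. $\square$

**Lemma 3.** *We have $\sqrt2\le\lambda_2<1.9$ and $3.92\le\lambda_3\le4$. Hence $2.02<\alpha<2.59$.*

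*Proof.* A planar path is simple if all its segments along the first axis point the same way. This gives $\lambda_2\ge\sqrt2$.

For the upper bound, let $E_i$ be the event that segments $i$ and $i+3$ cross. In terms of directions $d_i$ and lengths $l_i$, this event is

$$d_{i+2}=-d_i,\qquad d_{i+3}=-d_{i+1},\qquad l_{i+2}<l_i,\qquad l_{i+3}>l_{i+1}.$$

So $\Pr(E_i)=1/16$. For $m=1,2,3$, the probability of $E_i\cap E_{i+m}$ is $0$, $1/576$ and $1/192$ respectively. For $m\ge4$ it is $1/256$. Bonferroni's inequality for $E_1,\dots,E_{12}$ gives

$$P_{15}^{(2)}\le1-\frac{12}{16}+\frac{10}{576}+\frac9{192}+\frac{36}{256}<0.455<0.95^{15}.$$

Thus $\lambda_2<1.9$.

Now let $d=3$. Almost surely, two non-adjacent segments can meet only if they are perpendicular and the path between them is planar. They are then the first and last of $2m+2$ consecutive coplanar segments, with $m\ge1$. Coplanarity has probability $4^{-m}$.

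Given coplanarity, the $2m$ intermediate segments have displacement $(U,V)$, where $U$ and $V$ are independent sums of $m$ two-sided exponential variables. Given $(U,V)$, the crossing probability is $\frac12e^{-|U|}\cdot\frac12e^{-|V|}$. Moreover,

$$\mathbb E\,\tfrac12e^{-|U|}=\frac1{2\pi}\int_{\mathbb R}\frac{dt}{(1+t^2)^{m+1}}=\frac12\binom{2m}m4^{-m}.$$

The two segments therefore meet with probability $q_m=\binom{2m}{m}^24^{-3m-1}$, whatever the earlier part of the path. Consequently

$$P_n^{(3)}\ge P_{n-1}^{(3)}-\sum_{m\ge1,\ 2m+2\le n}q_mP^{(3)}_{n-2m-2}.$$

We have $q_1=1/64$, $q_2=9/4096$, $q_3=25/65536$ and $q_{m+1}<q_m/4$. So

$$\sum_{m\ge1}q_m(0.98)^{-2m-1}<0.01661+0.00244+0.00060<0.02 .$$

Induction gives $P_n^{(3)}\ge0.98\,P_{n-1}^{(3)}$, and hence $\lambda_3\ge3.92$. The bound $\lambda_3\le4$ is immediate. $\square$

### 2.2. Nearly critical walks with a prescribed displacement

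Put $H=\lceil1/k\rceil$, so that $1\le kH\le2$. From now on, distances are measured in the maximum norm.

Call a walk *generic* if, for each axis, the corresponding coordinate takes distinct values at the starting point and at the ends of the segments along that axis.

**Lemma 4.** *Let $0<\theta\le1$ and $Q\ge1$. There are $\sigma\in(0,\frac12]$ and an integer $N\ge2$ such that the following holds for all small $k$. There are a vector $v\in\mathbb Z^3$ with $v_1\ge H$ and $|v|\le NH$, and a set $\mathcal C$ of generic walks from the origin, such that:*

1. *Each walk in $\mathcal C$ has at most $NH$ steps and ends within $H$ of $v$.*
2. *All walks in $\mathcal C$ have the same number of segments, which is between $2$ and $30N$. They agree in the axes of their first two and last two segments.*
3. *For $x\ge x_0:=e^{-\kappa_3-\sigma k}$, we have $\sum_{\gamma\in\mathcal C}w_x(\gamma)\ge QHe^{-\theta kv_1}$.*

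*Proof.* Choose $\sigma\le\frac12$ with $1/(2\sigma)>C(\theta)$, and put $x_*=e^{-\kappa_3-2\sigma k}\ge e^{-5k}$. Since $c_n\ge e^{\kappa_3n}$, we have $\chi_3(x_*)\ge1/(2\sigma k)$. By Lemma 1, the sum of $w_{x_*}e^{\theta kX}$ over all walks diverges.

The contributions to this sum from each length are submultiplicative, so every one of them is at least one. Call $w_{x_0}e^{\theta kX}$ the *tilted weight*. Walks of at most $NH$ steps then have total tilted weight at least

$$\sum_{n\le NH}e^{\sigma kn}\ge He^{\sigma(N-1)} .$$

We discard four classes of these walks.

- Those with $X<H$ contribute at most $e^2\chi_3(x_0)\le e^2C(\sigma/2)H$, by Lemma 1.
- The remaining straight walks contribute at most $NH$, because $x_0e^{\theta k}\le1$.
- Those with more than $30N$ segments contribute at most
$$e^{2N}\sum_{j>30N}6(4k)^{j-1}\frac{(NH)^j}{j!}\le\frac3{2k}\,e^{18N}2^{-30N}\le2H.$$
- The remaining non-generic walks contribute $O_N(1)$. Indeed, their $j$ segment lengths satisfy one of at most $j^2$ non-trivial linear relations. There are thus $O_N(H^{j-1})$ such walks, each of tilted weight at most $e^{2N}k^{j-1}$.

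For large $N$ and then small $k$, tilted weight at least $\frac12He^{\sigma(N-1)}$ survives. Sort the surviving walks by the data in statement 2 and by the cube of side $H$ containing the end point. There are $O(N^4)$ classes. If $N$ is large enough, one class $\mathcal C$ has tilted weight at least $e^2QH$.

Let $v$ be the end point of a member of $\mathcal C$. On $\mathcal C$ we have $e^{\theta kX}\le e^2e^{\theta kv_1}$, which gives statement 3. $\square$

### 2.3. Replacement of the adsorbed parts of the chain

A *train* is a maximal part of a walk lying in the surface.

**Proposition 5.** *Let $0<a<\alpha$, and let $K=K(k)\ge1$ satisfy $\log K=o(\log(1/k))$. For all small $k$ and every $x<e^{-\kappa_3}$,*

$$\sum_\gamma w_x(\gamma)\prod_{\text{trains }T\text{ of }\gamma}Ke^{ak|T|}<\infty, \tag{7}$$

*where the sum is over walks from the origin with non-negative heights.*

*Proof.* Put $\theta=(\alpha-a)/7$ and $y=e^{-(\lambda_2+\theta)k}$. By Lemma 2, for small $k$,

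$$xe^{(a+5\theta)k}\le y,\qquad 1+k\chi_2(y)\le D, \tag{8}$$

with $D$ independent of $k$.

Planar walks with two prescribed end points have total $w_y$-weight at most $D$. Indeed, at most one of them is straight, and each of the others is determined by its part before the last bend.

Apply Lemma 4 with $Q=2e^{320}$. By monotonicity we may assume $x\ge x_0$, so that $x^H\ge e^{-10}$. Set

$$L=2v_1\in[2H,2NH],\qquad R=5NH,\qquad W=MH .$$

The proof uses a small constant $\rho>0$, fixed in Step 4 in terms of $N$ alone. The integer $M$ is fixed in Step 1 in terms of $N$ and $\rho$. We take $k$ small after these choices.

Cut off the initial train, and also the final train if the walk ends in the surface. Each contributes a factor at most $K\chi_2(y)<\infty$. It therefore suffices to bound (7) for walks that start at $(0,0,1)$ and end at positive height. Fix such a walk $\gamma$. Each of its trains has at least one step.

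**Step 1. Choosing where to cut.**

Call a train *short* if it has fewer than $\log(1/k)/(8k)$ steps, and *long* otherwise. A long train of at most $2H^2$ steps forms a single *piece*. Divide each longer train, by a fixed rule, into pieces with between $H^2$ and $2H^2$ steps. Let $t$ be the number of trains and $q$ the number of pieces.

Give each piece $(\tau_0,\dots,\tau_\ell)$ a *label*

$$(u,u',m)\in\{1,\dots,W\}\times\{\ell-W,\dots,\ell-1\}\times\{1,\dots,M\}.$$

We call $\tau_u$ and $\tau_{u'}$ its *cut sites* and $m$ its *layer*. The part $\pi=(\tau_u,\dots,\tau_{u'})$ will be removed. For small $k$ we have $|\pi|\ge\ell/2\ge L$. The windows of possible cut sites are pairwise disjoint, because $\gamma$ is self-avoiding.

Tile the surface by squares of side $R$. A *block* is a $7\times7$ array of tiles. A labelling of all pieces is *good* if:

- **(A)** No two cut sites within distance $2R$ share a row or a column.
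- **(B)** Each block contains at most $\rho H$ cut sites and, for each $m$, meets at most $\rho H$ pieces of layer $m$.

We claim that, for large $M$, at least a fraction $2^{-q}$ of the labellings are good.

We use the Lovász local lemma [14], in the following form. Consider finitely many events determined by independent variables. Suppose that numbers $\nu_E\in[0,1)$ satisfy $\Pr(E)\le\nu_E\prod(1-\nu_{E'})$, where the product is over the other events sharing a variable with $E$. Then the probability that no event occurs is at least $\prod_E(1-\nu_E)$.

Our variables are the $q$ labels, chosen uniformly. If $E$ depends on $n_E\ge1$ labels, put $\nu_E=2^{n_E}\Pr(E)$. It suffices to show that, for every label,

$$\sum_{E\text{ depending on that label}}\nu_E\le\tfrac12 . \tag{9}$$

Indeed, the product of $1-\nu_E$ over these events is then at least $\frac12$. This gives both the hypothesis of the local lemma and the bound $2^{-q}$.

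For (A), take one event for each pair of window sites in a common row or column within distance $2R$, namely that both are cut sites. It has probability at most $W^{-2}$, and $n_E\le2$. A label is involved in at most $2W\cdot8R$ such events. Their contribution to (9) is at most $64R/W=320N/M$, which is at most $\frac14$ for large $M$.

For (B), take $M+1$ events for each block met by a piece, one for each count that might exceed $\rho H$. A piece meeting a block has at least $H$ steps within distance $H$ of it. So at most $2(7R+2H)^2/H\le C_1H$ pieces meet the block, where $C_1=3000N^2$.

Each count $S$ is a sum of independent indicators with mean at most $C_1H/M$. For the count of cut sites, this holds because each of the $49R^2$ sites is a cut site with probability at most $1/W$. Hence

$$\Pr(S>\rho H)\le M^{-\rho H}\,\mathbb E M^S\le M^{-\rho H}e^{C_1H}.$$

Choose $M$ so that also $\rho\log M\ge2C_1+1$. Then $\nu_E\le e^{-H}$ for these events. A label is involved in at most $49(2H^2+1)(M+1)$ of them, so they contribute at most $\frac14$ to (9) for small $k$.

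This proves the claim. In particular, there are at least $(W^2M/2)^q\ge H^{2q}$ good labellings. Fix one.

**Step 2. Building an arch under each removed part.**

We first choose a route. Take the sites of $\pi$ at times $0,L,2L,\dots$ together with its last site, and round them down to $L\mathbb Z^2$. Join successive rounded points by at most two steps of $L\mathbb Z^2$, and erase loops. Place the resulting self-avoiding coarse path at height $-3Rm$.

Since $(L,0,0)=v+(v_1,-v_2,-v_3)$, each coarse step is the sum of two images of $v$ under symmetries of the cubic lattice. Using fixed rules for all choices, we obtain *anchors* $p_0,\dots,p_r$ and symmetries $g_i$ with

$$p_i-p_{i-1}=g_iv,\qquad 0\le r\le8|\pi|/L. \tag{10}$$

Every anchor is within horizontal distance $2L+NH\le R$ of $\pi$. The two cut sites are within horizontal distance $L$ of $p_0$ and $p_r$ respectively. Anchors in different layers are more than $2R$ apart.

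We describe a path by instructions of the form "move along axis $j$ until the $j$th coordinate equals $c$". Each instruction defines a *level* on axis $j$, with value $c$. A level on axis $j$ is *free near $p$* if its value may be any of the $H$ integers in $[p^{(j)},p^{(j)}+H)$. Cyclic order of the axes means $1,2,3,1,2,3,\dots$.

The *arch* starts with a vertical *leg* from the first cut site down to a level free near $p_0$. It continues with $r$ *links*. Link $i$ uses a walk from $g_i\mathcal C$, called its *core*, and has three parts:

1. Three, four or five segments in cyclic order, with levels free near $p_{i-1}$. They start with axis 1 and end with the axis not used by the first two segments of the core.
2. The core, translated to start at the point just reached.
3. One, two or three segments in cyclic order, with levels free near $p_i$. They start with the axis not used by the last two segments of the core and end with axis 3.

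After the links, two closing segments along axes 1 and 2 lead to the vertical line through the second cut site. A second leg rises to that site.

A link has at most $30N+8\le38N$ segments. By Lemma 4, the number of segments in each of its three parts is determined by $g_i$. The choice of axes ensures the following property.

**(P)** Any four consecutive segments of an arch use all three axes, unless they belong to a single core.

**Step 3. A sufficient condition for avoidance.**

Give each level a *location*. The levels of link $i$ are located at $p_{i-1}$, and the level at the foot of the first leg is located at $p_0$.

The two horizontal coordinates of each leg also count as levels, located on the whole vertical line of that leg. For the second leg these are the levels of the closing segments. We impose:

**(G)** Among all the arches, two distinct levels on the same axis have different values whenever their locations are within distance $2R$.

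Link $i$ stays within $3NH$ of $p_{i-1}$, and the closing segments stay within $2NH$ of $p_r$. Every link uses all three axes. It follows that successive levels on one axis have locations within $2R$ of each other. So under (G) no segment has length zero.

A segment has two constant coordinates, each given by the latest level on the corresponding axis. By the same distance bounds, every point of the segment is within $R$ of the locations of these two levels.

Suppose now that two segments meet. In three dimensions some axis is perpendicular to both. Their levels on this axis have the same value and are located within $2R$ of each other. By (G) they are the same level. The segments therefore belong to one arch, and the stretch from one to the other uses only two axes.

If this stretch has at most three segments, it is self-avoiding. If it has more, (P) places it inside a core, which is again self-avoiding. Thus **under (G) the arches are self-avoiding and pairwise disjoint**. Apart from their legs, they lie below height $-H$.

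**Step 4. The total weight of the arches.**

The horizontal levels of the legs satisfy (G) among themselves, by (A). Choose the remaining levels arch by arch, first the foot of the first leg and then the links in order.

The coarse path of an arch is self-avoiding and has spacing $L\ge H$. Hence one arch has at most $C_2$ levels located within $2R$ of any given point, where $C_2$ depends only on $N$.

Consider a new level located at an anchor $p$. It can conflict only with legs within distance $2R$, and with arches of the same layer whose pieces come within horizontal distance $3R$ of $p$. These cut sites and pieces all meet the block centred on the tile above $p$. By (B), at most $(C_2+1)\rho H$ values are forbidden. Fix

$$\rho=\frac1{152N(C_2+1)} .$$

There are then at least $H/2$ choices for the foot of the first leg.

Give a link with $n$ segments the provisional weight $k^nx^{|\text{core}|}$. Each segment outside the core carries a factor $k$ and has $H\ge1/k$ choices of level. So the total provisional weight of all choices for one link is at least

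$$k\sum_{\gamma\in\mathcal C}w_x(\gamma)\ge Qe^{-\theta kL/2}.$$

Normalise these weights to a probability distribution and condition on the core. Every level of the link is a free level plus a constant, so it is uniform on $H$ values. Two levels on the same axis either are independent or, because the core is generic, differ by a non-zero constant. Whatever was chosen earlier, the probability that the link violates (G) is therefore at most

$$38N(C_2+1)\rho+(38N)^2/H\le\tfrac12 .$$

It remains to include the omitted bends and steps. An arch has three more bends than its links have segments. Its two legs, its first two horizontal segments and its closing segments have total length at most $(6M+6)R$. Every other segment outside the cores has length at most $4H$. There are at most eight of these per link, costing at most a factor $x^{32H}\ge e^{-320}$ per link.

Given the earlier arches, the admissible choices for the next arch thus have total $w_x$-weight at least

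$$\frac H2\,k^3x^{(6M+6)R}\Big(\tfrac12Qe^{-320}e^{-\theta kL/2}\Big)^r\ \ge\ c\,k^2e^{-4\theta k|\pi|}. \tag{11}$$

Here we used (10), and $c\in(0,1)$ is independent of $k$.

**Step 5. Assembling a walk in the full lattice.**

Removing the parts $\pi_1,\dots,\pi_q$ leaves $t+q$ disjoint *remnants* of trains. Lower each remnant by its own depth, chosen from $\{0,\dots,H-1\}$. Extend the vertical steps that join it to the part of $\gamma$ above the surface, and shorten the legs attached to it. Call the resulting path $\gamma'$.

At positive heights $\gamma'$ agrees with $\gamma$. At heights in $(-H,0]$ it consists of the remnants and vertical lines at their ends, and different remnants have disjoint projections. Lower down it consists of parts of the arches. Hence $\gamma'$ is a self-avoiding walk in $\mathbb Z^3$ from $(0,0,1)$.

The walk $\gamma'$ determines the remnants, their depths, the arches, and the end points of every $\pi_j$. Together with $\pi_1,\dots,\pi_q$ it determines $\gamma$ and the cut sites. The feet of the first legs determine the layers. The anchors and the division of each arch into links are then known. Thus

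$$(\gamma,\text{ all choices})\longmapsto(\gamma',\pi_1,\dots,\pi_q)\quad\text{is injective.} \tag{12}$$

We now sum over the choices for fixed $\gamma$:

- There are at least $H^{2q}$ good labellings and $H^{t+q}$ choices of depths.
- The upward extensions cost at most a factor $x^{2H}\ge e^{-20}$ per train.
- Attaching an arch costs at most two further bends.
- The arches contribute (11).

Since $H^3k^4\ge k$, we obtain

$$\sum_{\text{choices}}w_x(\gamma')\prod_{j=1}^qw_x(\pi_j)e^{4\theta k|\pi_j|}\ \ge\ w_x(\gamma)\,(e^{20}k)^{-t}(ck)^q. \tag{13}$$

**Step 6. Paying for the surface energy.**

We claim that, for small $k$ and every labelling,

$$(e^{20}k)^t(ck)^{-q}\prod_TKe^{ak|T|}\le\prod_{j=1}^qD^{-1}e^{(a+\theta)k|\pi_j|}. \tag{14}$$

We check this train by train, using $a<4$ and $K=k^{-o(1)}$. Each piece keeps at most $2W$ steps, whose surface factor is at most $e^{16M}$.

- A short train contributes at most $e^{20}Kk^{1/2}\le1$ to the left side.
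- A long train with one piece contributes at most $CKe^{ak|\pi|}$, with $C$ independent of $k$, because the factors $k$ and $k^{-1}$ cancel. Here $e^{\theta k|\pi|}\ge k^{-\theta/16}\ge CDK$.
- In a divided train, each piece contributes at most $CKk^{-1}e^{ak|\pi|}$. Here $|\pi|\ge H^2/2$, so $e^{\theta k|\pi|}\ge e^{\theta/(2k)}\ge CDK/k$.

This proves (14). Combining (8), (13) and (14) gives

$$w_x(\gamma)\prod_TKe^{ak|T|}\le\sum_{\text{choices}}w_x(\gamma')\prod_{j=1}^q\frac{w_y(\pi_j)}D .$$

Sum over $\gamma$ and use (12). For fixed $\gamma'$, each $\pi_j$ has prescribed end points, so the sum of $w_y(\pi_j)/D$ is at most one. The total is at most $\chi_3(x)$, which is finite. $\square$

### 2.4. The transition point and the free energy

**Theorem 6.** *Let $\Delta_k=o(\log(1/k))$ and $0<\eta<1$. There is $k_0>0$ such that the following holds for every $k<k_0$ and every sequence with $\Delta(\xi)\le\Delta_k$.*

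*(a) The critical attraction satisfies*

$$(\alpha-\eta)k\le\epsilon_c\le\kappa_3-\kappa_2\le(\alpha+\eta)k .$$

*(b) For every real $\epsilon$,*

$$0\le F(\epsilon)-\max\{\kappa_3,\kappa_2+\epsilon\}\le\eta k .$$

*(c) If $\epsilon\le(\alpha-\eta)k$, then $\phi_n\to0$ as $n\to\infty$. If $\epsilon\ge(\alpha+\eta)k$, then $\liminf_n\phi_n\ge1-\eta$.*

*The same statements hold when the surface weights are attached to sites instead of steps.*

*Proof.* Put $\delta=\eta^2/2$ and $a=\alpha-\delta$. At $\epsilon=ak$, the surface factor of a train $T$ is at most $e^{\Delta_k+4}e^{ak|T|}$, with either convention for the weights. Proposition 5 gives

$$F(ak)\le\kappa_3 . \tag{15}$$

By Lemma 2 we may assume $\kappa_3-\kappa_2\le(\alpha+\delta)k$. Part (a) now follows from (5) and (15).

The function $F$ is non-decreasing and 1-Lipschitz. So (15) gives $F(\epsilon)\le\kappa_3+\max\{0,\epsilon-ak\}$. Since $\kappa_3-ak\le\kappa_2+2\delta k$, this and (5) prove (b).

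For (c), the function $f_n=n^{-1}\log Z_n$ is convex with derivative $\phi_n\ge0$. If $\epsilon<ak$, then (5) and (15) give

$$\phi_n(\epsilon)\le\frac{f_n(ak)-f_n(\epsilon)}{ak-\epsilon}\longrightarrow0 .$$

If $\epsilon\ge(\alpha+\eta)k$, they give

$$\liminf_n\phi_n(\epsilon)\ge\frac{\kappa_2+\epsilon-\kappa_3}{\epsilon-ak}\ge1-\frac{2\delta}\eta=1-\eta.\qquad\square$$

**Corollary 7.** *Let the $\xi_i$ be independent and identically distributed with mean zero. Their law may depend on $k$. If $\log\mathbb Ee^{\xi_1}=o(k)$, then for each sufficiently small $k$ the conclusions of Theorem 6 hold almost surely.*

*Proof.* The strong law of large numbers gives (5). The mean of $Z_n(ak)$ is the homopolymer partition function at attraction $ak+\log\mathbb Ee^{\xi_1}$. For small $k$ its growth rate is $\kappa_3$, by Theorem 6. Markov's inequality and the Borel–Cantelli lemma give (15) almost surely. The proof of Theorem 6 used the sequence only through (5) and (15). $\square$

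## 3. Result and discussion

For the unrestricted self-avoiding chain we have shown that, as $k\to0$,

$$\frac{\epsilon_c}k\longrightarrow\alpha=\lambda_3-\lambda_2\in(2.02,\,2.59),\qquad \frac{F(ak)}k\longrightarrow\max\{\lambda_3,\lambda_2+a\}.$$

The chain length tends to infinity before $k$ tends to zero, so the result describes chains much longer than their persistence length. The limiting free energy has a corner at $a=\alpha$, where the adsorbed fraction jumps from zero to one.

Hsu and Binder [9] report $\epsilon_c\approx0.011$ at $k=0.005$. The ratio, about $2.2$, lies in our interval. If only immediate reversals were forbidden, the difference of growth constants would be $4-2=2$. Excluded volume therefore changes the leading coefficient, however stiff the chain.

**Alternating chains.** For the copolymer of [1], $\epsilon=\frac12\log(\omega_1\omega_2)$ and $\Delta=\frac12|\log(\omega_1/\omega_2)|$. By Theorem 6 and monotonicity in $\omega_1$, the critical value of $\omega_1$ at fixed $\omega_2>0$ satisfies

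$$\omega_{c1}\,\omega_2=1+2\alpha k+o(k). \tag{16}$$

The formulas of [1] have the same expansion, with $\alpha$ replaced by $1$ for fully directed walks and by $(1+\sqrt{17})/2-\sqrt2\approx1.15$ for partially directed walks. Directedness thus underestimates the amplitude by a factor of about two.

In the directed models a stiffer chain always adsorbs at a smaller $\omega_1$. This fails once loops are allowed. At $k=1$, consider walks that repeat four steps: one in the surface, one up, one horizontal and one down. Let each horizontal step be $e_1$ or $e_2$. These walks are self-avoiding and place only monomers of the first type in the surface.

It follows that $F\ge\frac14\log(4\omega_1)$. Since $\kappa_3\le\log5$, the flexible chain has $\omega_{c1}\le625/4$ for every $\omega_2$. By (16), $\omega_{c1}\to1/\omega_2$ as $k\to0$. So for $\omega_2<4/625$, a sufficiently stiff chain needs a strictly stronger attraction than the flexible one.

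**Other sequences.** Suppose that each monomer is independently attracted with energy $\epsilon_A$ with fixed probability $f>0$, and is neutral otherwise. For $\epsilon_A=O(k)$ we have $\log\mathbb Ee^{\xi_1}=O(k^2)$. Corollary 7 and monotonicity in $\epsilon_A$ give the quenched threshold $(\alpha/f+o(1))k$. The annealed approximation, which was found to describe simulations of random copolymers well [8], is thus exact to leading order here.

The condition $\Delta=o(\log(1/k))$ in Theorem 6 cannot be weakened to $O(\log(1/k))$. Let $\xi$ consist of alternating runs of $+1$ and $-1$, each of length $\ell=\lceil5\log(1/k)\rceil$, so that $\Delta=\ell$. A walk can keep each positive run in the surface and lift each negative run at the cost of four bends. Then

$$F(0)\ge\frac{\ell-4\log(1/k)}{2\ell}\ge\frac1{10}>\kappa_3$$

for $k<1/40$, and so $\epsilon_c\le0$.

**Limits of the result.** The theorem is asymptotic. It gives neither a closed form for $\alpha$ nor the size of the $o(k)$ correction, and it does not determine the order of the transition at fixed $k>0$. It concerns lattice chains with right-angle bends. Continuously bending worm-like chains are predicted to follow a different law [10, 15].
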